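# The precision cost of privacy in distributed quantum sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangled sensors can estimate the average of their local phases at the Heisenberg limit while keeping each phase private. Existing protocols treat linear functions, and those with an untrusted source rely on costly state verification. We determine the optimal asymptotic error for privately estimating any smooth function against coalitions of $d$ curious sensors. It is the value of a convex program over no-signalling boxes, and Greenberger-Horne-Zeilinger (GHZ) states with secret sign flips attain it with vanishing total leakage. Privacy against one sensor costs no precision. Privacy against two can increase the mean squared error of an $n$-sensor network by a factor $n/2$, and larger coalitions cost at most a further factor $\pi/2$. For additive functions, including the average, we retain the Heisenberg limit against a malicious source and malicious sensors, without verification, quantum memory or a noise threshold.

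## I. Introduction

Quantum networks let remote sensors estimate a global function $f(\theta)$ of their local phases $\theta=(\theta_1,\dots,\theta_n)$ [1–3]. After $\nu$ rounds, unentangled sensors reach a mean squared error of $\|\nabla f\|_2^2/\nu$. Entangled sensors reach the Heisenberg limit $\|\nabla f\|_\infty^2/\nu$, which can be $n$ times smaller [2,4].

Private parameter estimation (PPE) adds the requirement that nothing but $f$ be revealed. Shettell *et al.* [5] achieved this for integer linear combinations using verified GHZ states, and Ho *et al.* [6] demonstrated the protocol for the average of three phases. The experiment also showed the price of verification. It certified only $\varepsilon_p\le1.3$ for a privacy parameter whose directly evaluated value was $0.005$. A finite-size guarantee would need about $2\times10^7$ stored copies per sensing round, and the tolerated stabilizer failure rate is $1/(2n^2)$.

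Later work has characterised private states [7,8], established composability [9], implemented PPE with state certification [10], added differential privacy [11], and bounded an eavesdropper's error from check-round data [12]. Pereira and Markham [13] observed that secret phases summing to zero hide the terms of a sum.

The private protocols known to us all target linear functions, and nonlinear functions pose a new difficulty. The optimal probe depends on $\nabla f(\theta)$, so it is chosen after a rough estimate of all the phases [4]. The probe that a sensor receives then carries information about the other sensors. The Fisher-matrix criterion of Ref. [7] concerns a fixed probe and does not account for this leak.

In this work we find the optimal precision of PPE for every twice continuously differentiable function, with a protocol and a matching lower bound. We show that privacy can remove nearly all of the advantage of entanglement, and we identify classes of functions for which it does not. We then return to the threat model of Refs. [5,6] and remove the verification step for all additive functions. The results are theoretical, and the proofs are in the Supplemental Materials.

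## II. Methods

### Sensing and privacy model

Let $\theta\in\Theta=[-1,1]^n$ and $f\in C^2(\Theta)$. In one *exposure*, every sensor $j$ simultaneously subjects one qubit to $U(\theta_j)=e^{-i\theta_jZ/2}$.

A protocol has $\nu$ rounds of $T$ exposures each; Ref. [6] has $T=1$. Arbitrary ancillas and joint quantum operations are allowed within a round. Each round ends with a finite-outcome measurement and may depend on all earlier outcomes. As in Refs. [5,6], an honest verifier has a private channel to each sensor. The lower bounds hold even if the verifier has a quantum computer.

The protocol ends by announcing an estimate $\hat f$, whose error is
$$R=\sup_{\theta\in\Theta}\mathbb E_\theta\big(\hat f-f(\theta)\big)^2 .$$

A coalition $D$ of *curious* sensors follows the protocol. Its *view* at any moment consists of all the classical data and quantum systems it holds.

**Definition 1.** A protocol has leakage at most $\varepsilon$ against $d$ sensors if, whenever $|D|\le d$ and $\theta_D=\theta'_D$, the views under $\theta$ and $\theta'$ are within trace distance $\varepsilon$

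1. at every moment before $\hat f$ is announced, and
2. also afterwards, provided that $f(\theta)=f(\theta')$.

This bounds the leakage of the whole protocol, whereas $\varepsilon_p$ refers to one copy of the probe.

A *box* assigns to each $\theta$ a distribution $P(z|\theta)$ on signs $z\in\{\pm1\}^n$. It is *$d$-no-signalling* if the marginal of $z_D$ depends only on $\theta_D$ whenever $|D|\le d$ (cf. Ref. [14]). Its correlation matrix is $\Gamma_P(\theta)=\sum_zP(z|\theta)zz^{\mathsf T}$.

**Definition 2.** $\kappa_d(f)$ is the infimum of all $\kappa$ for which some $d$-no-signalling box satisfies
$$\big(v\cdot\nabla f(\theta)\big)^2\le\kappa\,v^{\mathsf T}\Gamma_P(\theta)\,v\qquad\text{for all }v\in\mathbb R^n,\ \theta\in\Theta. \tag{1}$$

The constraints are linear in $\kappa$ and $\kappa P$, so this is a convex program. The case $d=0$ imposes no privacy.

### Private sensing protocols

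We outline two protocols here and specify them in Supplemental Materials 1.

*Protocol 1* works for any $f$. The sensors first send rough estimates $\tilde\theta_j$ to the verifier. In each later round the verifier draws $z$ from $P(\cdot|\tilde\theta)$ and tells sensor $j$ only $z_j$. That sensor encodes $z_j\theta_j$ on its qubit of a GHZ state. The verifier combines the measured parities and adds Gaussian noise, chosen so that the variance of the estimate does not reveal the gradient. The two-step structure comes from Ref. [4], and varying the GHZ state between rounds from Ref. [15]. The no-signalling constraint is the new ingredient.

The verifier's role is classical, so the sensors can take it over. Parties with pairwise private channels can evaluate any finite circuit with perfect privacy against a curious minority [16]. For $d<n/2$, and up to arbitrarily small rounding errors, no party then needs to see the rough estimates.

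*Protocol 2* works for additive functions $f=\sum_jf_j(\theta_j)$. Each sensor keeps its rough estimate and uses it to imitate a phase $\lambda f_j(\theta_j)$ with one exposure. A secret random phase masks each qubit, as in Refs. [13,17]. A secret common sign protects the estimate from the source, in the spirit of the twirling used in Ref. [18].

## III. Results

### Evaluating the optimal precision

**Theorem 1.** *Fix $n$, $T$, $f\in C^2(\Theta)$ and $1\le d\le n-1$.*

*(a) Every sequence of protocols whose leakage against $d$ sensors tends to zero satisfies*
$$\liminf_{\nu\to\infty}\nu T^2R\ge\kappa_d(f).$$

*(b) For every $K>\kappa_d(f)$, Protocol 1 with ideal GHZ states achieves $\limsup_{\nu\to\infty}\nu T^2R\le K$ with leakage $O(\ln^2\nu/\sqrt\nu)$.*

The optimal private error is therefore $\kappa_d(f)/(\nu T^2)$ to leading order, including the constant.

The reason for (a) is that the Fisher information of a probe is bounded by its correlations $\langle Z_jZ_k\rangle$. Each of these can be read by sensors $j$ and $k$ alone. A private network cannot tune them to the phases of the other sensors.

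### Evaluating the cost of privacy

**Theorem 2.** *The constants $\kappa_d$ have the following properties.*

*(a) One curious sensor costs nothing: $\kappa_1=\kappa_0=\sup_\theta\|\nabla f\|_\infty^2$.*

*(b) Pairs are almost as costly as any coalition: $\kappa_2\le\kappa_d\le\frac\pi2\kappa_2$ for all $d\ge2$.*

*(c) If $f$ is additive, then $\kappa_d=\kappa_0$ for all $d$. If $f=\Phi(A_1,\dots,A_r)$ with additive $A_i$, then*
$$\sqrt{\kappa_d(f)}\le\sum_i\sup|\partial_i\Phi|\,\sqrt{\kappa_0(A_i)}.$$

*(d) If $f=\sum\theta_j\theta_k$, summed over the edges of a $g$-regular graph, then $\kappa_0=g^2$ and $\kappa_2\ge ng/(g+1)$. For $g=1$, $\kappa_d=n/2$ for all $d\ge2$.*

By (c), smooth functions of a fixed number of averages keep the $1/n^2$ scaling. By (d), spatial correlations between neighbouring sensors lose it, and entanglement then gains at most a factor $g(g+1)$. The table lists $\nu T^2R$ in four cases, for even $n\ge4$.

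| Function | No privacy | Private, $d\ge2$ | Unentangled |
|---|---|---|---|
| Average $\bar\theta$ | $1/n^2$ | $1/n^2$ | $1/n$ |
| Variance $\frac1n\sum_j(\theta_j-\bar\theta)^2$ | $16(n-1)^2/n^4$ | $\le16/n^2$ | $4/n$ |
| Pairs $\sum_i\theta_{2i-1}\theta_{2i}$ | $1$ | $n/2$ | $n$ |
| Ring $\sum_j\theta_j\theta_{j+1}$ | $4$ | $\ge2n/3$ | $4n$ |

The loss persists for finite resources, and even if the sensors may learn $f$ from the start.

**Proposition 3.** *Let $4\mid n$ and $f=\sum_i\theta_{2i-1}\theta_{2i}$. Suppose only that the views of every pair $D$ are within $\varepsilon$ at all times whenever $\theta_D=\theta'_D$ and $f(\theta)=f(\theta')$. Then, for all $\nu$ and $T$, there is a point of $\Theta$ at which every locally unbiased estimator obeys*
$$\operatorname{Var}\hat f\ge\frac{n}{\nu T^2(4+2n\varepsilon)} .$$

Recovering Heisenberg scaling in $n$ for this function thus requires leakage of order one. The case $\nu=1$ covers protocols that stay coherent throughout, so quantum memories do not help.

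### Removing verification

We now take $T=1$ and the adversary of Refs. [5,6]. It controls the source and any set of sensors, and may attack all rounds coherently. Each sensor in the honest set $H$ receives one qubit per round in a sealed laboratory.

Protocol 2 has $N=\nu(1-o(1))$ sensing rounds. Round $t$ produces a public parity $b_t=\pm1$ and a public angle $\alpha_t$.

**Theorem 4.** *Let $f=\sum_jf_j(\theta_j)$ and $0<\lambda\le\kappa_0^{-1/2}$. Protocol 2 has the following properties with $\varepsilon=O(\ln^3\nu/\sqrt\nu)$. For the average, with $\lambda=n$, they hold with $\varepsilon=0$ and $N=\nu$ for every $\nu$.*

*(a) Privacy. Under any attack, two sets of honest phases with the same value of $\sum_{j\in H}f_j(\theta_j)$ leave the adversary in states within trace distance $\varepsilon$.*

*(b) Integrity. Let the sensors be honest and the source arbitrary. Up to total variation $\varepsilon$, the record obeys*
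$$\mathbb E[b_t\mid\text{past},\alpha_t]=V_t\cos(\lambda f+\alpha_t), \tag{2}$$
*where $V_t\in[-1,1]$ depends only on the past. With $W=\frac2N\sum_tb_te^{-i\alpha_t}$, the bound*
$$|W|\,\big|\sin(\arg W-\lambda f)\big|\le\sqrt{8\ln(2/p)/N} \tag{3}$$
*holds with probability at least $1-p-\varepsilon$. Ideal GHZ states give $V_t=1-o(1)$, and exactly $V_t=1$ for the average.*

An attack by the source can thus change only the visibility. Equation (3) is a confidence interval for $\lambda f$ modulo $\pi$, computed from the sensing data alone. It shrinks as $N^{-1/2}$ for any fixed nonzero visibility. A preliminary run with small $\lambda$ locates the correct fringe, up to the sign of the visibility; a range for $\lambda f$ shorter than $\pi$ in that run removes this ambiguity.

Privacy holds for any choice of $\alpha_t$ based on public data. At the operating point $\lambda f+\alpha_t=\pi/2$, Eq. (2) carries Fisher information $V_t^2\lambda^2$ about $f$. For $\lambda=\kappa_0^{-1/2}$ and $V_t\to1$ this is the Heisenberg limit.

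For the task of Ref. [6], the certified privacy parameter becomes $\varepsilon_p=0$. Each sensing round uses one copy of the state, nothing is stored, and there is no abort threshold. For the average, part (a) is the observation of Ref. [13] applied to arbitrary attacks. Theorem 4 extends it to nonlinear $f_j$ at full precision and adds the integrity guarantee.

## IV. Discussion

The precision cost of privacy is set by how well a no-signalling box can align its correlations with $\nabla f$. Any function can be computed privately on classical data [16], and any smooth function can be sensed at the Heisenberg limit [4]. Theorem 2 shows that the two cannot always be done together, and that two colluding sensors are enough to prevent it.

Several limitations remain. Theorem 1 is asymptotic in $\nu$ at fixed $n$. The lower bounds assume simultaneous exposures. For non-additive $f$, our guarantees on the announced estimate assume ideal GHZ states and curious sensors. Under active attacks, everything before the announcement remains perfectly private, but we do not control what that final number reveals. Closing this gap and determining the best rate of decay of the leakage are open problems.

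# Supplemental Materials

We write $w=\nabla f$ and $\Delta=\ln\nu/\sqrt\nu$. Constants in $O(\cdot)$ may depend on $n,T,f,K,\lambda$, but not on $\nu$, $\theta$ or the attack.

## 1. Private parameter estimation protocols

Both protocols begin with **local estimation**. For $m=\lceil\nu/\ln\nu\rceil$ rounds, sensor $j$ exposes $|+\rangle$ once and measures $Y$, whose mean is $\sin\theta_j$. It clips the sample mean to $[-\sin1,\sin1]$ and takes the arcsine as $\tilde\theta_j$. Let $\delta=\theta-\tilde\theta$. The arcsine has slope at most $1/\cos1$ on this interval, so Hoeffding's inequality gives
$$\Pr\big[\|\delta\|_\infty>2\Delta/\cos1\big]\le2n\nu^{-2}. \tag{S1}$$
The remaining $N=\nu-m$ rounds are the sensing rounds.

**Protocol 1: General private sensing.**

*Input:* $K>\kappa_d(f)$. Choose a $d$-no-signalling box $P_0$ satisfying (1) with some $\kappa<K$. Choose $\eta\in(0,1)$ with $\kappa/(1-\eta)\le K-2\eta$. Let $P$ be the mixture of $P_0$, with weight $1-\eta$, and the uniform box.

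1. Run local estimation. Each sensor sends $\tilde\theta_j$ privately to the verifier.
2. For $t=1,\dots,N$:
   - The verifier draws $z^t\sim P(\cdot|\tilde\theta)$ independently and sends $z^t_j$ privately to sensor $j$.
   - The sensors share $(|0\rangle^{\otimes n}+|1\rangle^{\otimes n})/\sqrt2$. Sensor $j$ exposes its qubit $T$ times, between two $X$ gates if $z^t_j=-1$, and then applies $U(-Tz^t_j\tilde\theta_j)$.
   - Sensor 1 measures $Y$ and the others measure $X$. They send their outcomes $o_j=\pm1$ privately to the verifier, who records $b_t=\prod_jo_j$.
3. The verifier computes $a_t=w(\tilde\theta)^{\mathsf T}\Gamma_P(\tilde\theta)^{-1}z^t$ and $\hat S=\frac1N\sum_ta_t^2$. It draws a centred Gaussian $G$ of variance $\max(K-\hat S,\eta)/(NT^2)$.

*Output:*
$$\hat f=f(\tilde\theta)+\frac1{NT}\sum_ta_tb_t+G. \tag{S2}$$

Since $\tilde\theta$ takes finitely many values, no regularity of $P$ is needed.

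**Protocol 2: Additive private sensing.**

*Input:* $0<\lambda\le\kappa_0^{-1/2}$, so that $|\lambda f_j'|\le1$. Set $\gamma=1/\ln\nu$.

1. Run local estimation. Each sensor keeps $\tilde\theta_j$ secret.
2. For $t=1,\dots,N$, with fresh randomness:
   - The verifier privately sends each sensor a common uniform sign $s$ and an independent uniform angle $r_j$.
   - Sensor $j$ receives a qubit from the source and draws $y_j=\pm1$ with mean $\lambda f_j'(\tilde\theta_j)$. Using one exposure and known gates, it applies $U(x_j)$ with
   $$x_j=s\big[y_j(\theta_j-\tilde\theta_j)+\lambda f_j(\tilde\theta_j)+r_j\big].$$
   - It measures $X$ and flips the outcome with probability $\gamma/2$.
   - At the end of the round the sensors announce their results $o_j$, and the verifier announces $\alpha_t=\sum_jr_j \bmod 2\pi$.

*Output:* the angles $\alpha_t$ and the parities $b_t=\prod_jo_j$.

For the average, omit step 1, set $\gamma=0$ and use $x_j=s(\theta_j+r_j)$.

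The verifier can be dispensed with if the sensors share the secret sign $s$ and pairwise secret angles $r_{jk}=-r_{kj}$. They then use $r_j=\sum_kr_{jk}$, and sensor 1 adds $\alpha_t$ [13,17].

## 2. Lower bounds on the error

Given a protocol, define a box $Q(z|\theta)$ as follows. Choose one of the $\nu T$ exposures uniformly at random, stop just before it, and measure all $n$ probes in the $Z$ basis. The outcomes $z_D$ are obtained from the view of $D$. If two views are always within $\varepsilon$, the corresponding marginals of $Q$ are therefore within $\varepsilon$ in total variation.

**Lemma 1.** *The Fisher information of the complete measurement record in direction $v$ satisfies*
$$I_v(\theta)\le\nu T^2\,v^{\mathsf T}\Gamma_Q(\theta)v .$$

*Proof.* Fix a round, the earlier outcomes and any classical randomness. Purify the round. Let $\psi_\tau$ be the state before exposure $\tau$, and let $\psi$ be the final state.

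The derivative $\partial_v\psi$ is a sum of $T$ vectors with norms $\frac12\|(v\cdot Z)\psi_\tau\|$, where $v\cdot Z=\sum_jv_jZ_j$. Any measurement on $\psi$ has Fisher information at most $4\|\partial_v\psi\|^2$ [19]. By the triangle and Cauchy–Schwarz inequalities,
$$4\|\partial_v\psi\|^2\le T\sum_{\tau=1}^T\langle\psi_\tau|(v\cdot Z)^2|\psi_\tau\rangle .$$
By the chain rule, $I_v$ is the sum over rounds of the expected conditional Fisher informations. The resulting $\nu T$ expectation values average to $v^{\mathsf T}\Gamma_Qv$. ∎

**Proof of Theorem 1(a).** Let $L=\liminf\nu T^2R$. We may assume that $L$ is finite and pass to a subsequence converging to it.

Put $h=\nu^{-1/4}$. Let $u$ have independent coordinates with density $\cos^2(\pi u_j/2)$ on $[-1,1]$. For $\theta\in\Theta$, define
$$\vartheta=(1-h)\theta+hu\in\Theta,\qquad P_\nu(z|\theta)=\mathbb E_u\,Q(z|\vartheta).$$
The map $\theta\mapsto\vartheta$ acts coordinate by coordinate. Hence, if $|D|\le d$ and $\theta_D=\theta'_D$, the $D$-marginals of $P_\nu(\cdot|\theta)$ and $P_\nu(\cdot|\theta')$ differ by at most the leakage.

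The density of $\vartheta$ vanishes on the boundary of its support and has Fisher information $\pi^2\|v\|_2^2/h^2$ in direction $v$. The van Trees inequality [20] states that, for every estimator,
$$\big(\mathbb E\,v\cdot w(\vartheta)\big)^2\le\mathbb E\big(\hat f-f(\vartheta)\big)^2\,\Big(\mathbb E\,I_v(\vartheta)+\pi^2\|v\|_2^2/h^2\Big).$$
Lemma 1 then gives
$$\big(\mathbb E\,v\cdot w(\vartheta)\big)^2\le\nu T^2R\;v^{\mathsf T}\Gamma_{P_\nu}(\theta)v+\pi^2\|v\|_2^2R/h^2 .$$
The left side tends to $(v\cdot w(\theta))^2$, and $R/h^2=O(\nu^{-1/2})$.

The set of boxes is a product of simplices, so it is compact under pointwise convergence. Let $P$ be a cluster point of $(P_\nu)$. Each no-signalling constraint, and each instance of the last inequality, involves at most two values of $\theta$ and passes to the limit. Thus $P$ is $d$-no-signalling and satisfies (1) with $\kappa=L$. It follows that $L\ge\kappa_d$. ∎

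The same proof with $d=0$ shows that $\kappa_0$ bounds all protocols, private or not.

**Proof of Proposition 3.** Let $\theta$ be uniform on the points of $\{\pm1\}^n$ with $f=0$. Write $p_e=\theta_{2e-1}\theta_{2e}$. For a sensor $j$ in pair $e$ we have $w_j=\theta_jp_e$, so $\|w\|_2^2=n$. We bound the mean of $w^{\mathsf T}\Gamma_Qw$ term by term.

The $2n$ terms with $j$ and $k$ in the same pair, including $j=k$, contribute at most 1 each.

For $j$ and $k$ in different pairs $e$ and $e'$, the signs $(\theta_j,\theta_k)$ are independent of $(p_e,p_{e'})$. Since $\sum_ep_e=0$, we have $\mathbb E\,p_ep_{e'}=-2/(n-2)$. By hypothesis, $(\Gamma_Q)_{jk}$ is within $2\varepsilon$ of a $[-1,1]$-valued function of $(\theta_j,\theta_k)$. Each of these $n(n-2)$ terms therefore contributes at most $2/(n-2)+2\varepsilon$.

Hence $w^{\mathsf T}\Gamma_Qw\le4n+2\varepsilon n^2$ at some point. There, the Cramér–Rao inequality in direction $w$ reads $n^2\le\operatorname{Var}\hat f\cdot I_w$. Lemma 1 completes the proof. ∎

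## 3. Analysis of privacy and precision

We prove Theorem 1(b).

### Privacy before the announcement

A coalition $D$ receives only its GHZ qubits and the signs $z^t_D$. Given $\tilde\theta$, these signs are independent between rounds, with a law that depends only on $\tilde\theta_D$. The other sensors act on their own qubits and speak only to the verifier. The view of $D$ is therefore exactly independent of the other sensors' phases. This argument also applies when the coalition and the source deviate arbitrarily.

### Distribution of the estimate

Write $\tilde w=w(\tilde\theta)$, $\Gamma=\Gamma_P(\tilde\theta)$ and $S=\tilde w^{\mathsf T}\Gamma^{-1}\tilde w$. The uniform component of $P$ gives $\Gamma\succeq\eta\mathbb 1$, so the $a_t$ are uniformly bounded. The box $P$ satisfies (1) with constant $\kappa/(1-\eta)$. Taking $v=\Gamma^{-1}\tilde w$ there gives $S\le K-2\eta$.

Given $\tilde\theta$, we have $\mathbb E[a_tz^t]=\tilde w$ and $\mathbb E[a_t^2]=S$. By Hoeffding's inequality and (S1), the following *good event* has probability $1-O(\nu^{-2})$ for large $\nu$:
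$$\|\delta\|=O(\Delta),\qquad\Big\|\frac1N\sum_ta_tz^t-\tilde w\Big\|=O(\Delta),\qquad\hat S\le K-\eta .$$

Condition on the local estimation data and on all the $z^t$, within this event. The state measured in round $t$ is $(|0\rangle^{\otimes n}+e^{iTz^t\cdot\delta}|1\rangle^{\otimes n})/\sqrt2$. Its outcomes have probabilities
$$2^{-n}\big[1+b_t\sin(Tz^t\cdot\delta)\big].$$
Since $|D|<n$, the coalition's outcomes are uniform and independent of $b_t$. Conditioning on them as well leaves the $b_t$ independent, with means $\sin(Tz^t\cdot\delta)$.

Taylor's theorem applied to (S2) gives the conditional mean
$$f(\tilde\theta)+\Big(\frac1N\sum_ta_tz^t\Big)\cdot\delta+O(\Delta^3)=f(\tilde\theta)+\tilde w\cdot\delta+O(\Delta^2)=f(\theta)+O(\Delta^2). \tag{S3}$$
The conditional variance is
$$\frac1{N^2T^2}\sum_ta_t^2\cos^2(Tz^t\cdot\delta)+\frac{K-\hat S}{NT^2}=\frac{K+O(\Delta^2)}{NT^2}. \tag{S4}$$
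Outside the good event, the conditional second moment of $\hat f$ is bounded. Therefore
$$R\le\frac{K+O(\Delta^2)}{NT^2}+O(\Delta^4)+O(\nu^{-2}),$$
which proves the precision claim.

### Privacy after the announcement

Keep the same conditioning. For a measurable set $A$, let $q(x)=\Pr[x+G\in A]$. The variance of $G$ is at least $\eta/(NT^2)$, so $|q'''|=O(N^{3/2})$ uniformly in $A$.

Following Lindeberg, replace the terms $a_tb_t/(NT)$ one at a time by Gaussians with the same mean and variance. By third-order Taylor expansion, each replacement changes the expectation of $q$ by $O(N^{3/2}N^{-3})$. So $\hat f$ is within total variation $O(N^{-1/2})$ of a Gaussian with moments (S3) and (S4).

That Gaussian is within $O(\sqrt N\Delta^2)$ of $\mathcal N\big(f(\theta),K/(NT^2)\big)$, which does not depend on the conditioning. The final view is thus within $O(\ln^2\nu/\sqrt\nu)$ of a product of two laws. One is the earlier view, which depends only on $\theta_D$. The other is this Gaussian, which depends only on $f(\theta)$. The triangle inequality gives the second condition of Definition 1. ∎

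## 4. Direct calculation of $\kappa_d$

We prove Theorem 2. For $c\in[-1,1]^n$, let $B(c)$ be the law of $z=sy$, where $s$ is a uniform sign and the $y_j$ are independent signs with means $c_j$. Its single-sensor marginals are uniform. Its correlation matrix is
$$cc^{\mathsf T}+\operatorname{diag}(1-c_j^2)\succeq cc^{\mathsf T}. \tag{S5}$$

**(a)** Let $M=\sup_\theta\|w\|_\infty$; the case $M=0$ is trivial. Taking $v$ to be a coordinate vector in (1) gives $\kappa_0\ge M^2$. The box $B(w(\theta)/M)$ is 1-no-signalling, and by (S5) it satisfies (1) with $\kappa=M^2$.

**(b)** The first inequality holds by definition. For the second we use Gaussian rounding [21].

Let $P$ be 2-no-signalling and satisfy (1), and write $\Gamma=\Gamma_P(\theta)$. Each entry $\Gamma_{jk}$ depends only on $(\theta_j,\theta_k)$. Draw $\zeta\sim\mathcal N(0,\Gamma)$ and put $z_j=\operatorname{sign}\zeta_j$. The law of $z_D$ depends only on the submatrix $\Gamma_{DD}$, and hence only on $\theta_D$, for every $D$.

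The correlations of the new box are $\frac2\pi\arcsin\Gamma_{jk}$. The power series of $\arcsin x-x$ has nonnegative coefficients, and entrywise powers of $\Gamma$ are positive semidefinite. The new correlation matrix therefore dominates $\frac2\pi\Gamma$, so (1) holds with $\frac\pi2\kappa$.

**(c)** For additive $f$, the component $w_j$ depends only on $\theta_j$. The box in (a) is then no-signalling for every coalition.

For $f=\Phi(A_1,\dots,A_r)$, let $\Gamma_i$ be the correlation matrix of this box for $A_i$. Put $\ell_i=\sup|\partial_i\Phi|\sqrt{\kappa_0(A_i)}$ and $\ell=\sum_i\ell_i$. By the chain rule and the Cauchy–Schwarz inequality,
$$(v\cdot w)^2\le\Big(\sum_i\ell_i\sqrt{v^{\mathsf T}\Gamma_iv}\Big)^2\le\ell^2\sum_i\frac{\ell_i}{\ell}\,v^{\mathsf T}\Gamma_iv .$$
The mixture of the boxes with weights $\ell_i/\ell$ thus satisfies (1) with $\kappa=\ell^2$. For the variance, $f=\frac1n\sum_j\theta_j^2-\bar\theta^2$ gives $\ell=2/n+2/n$.

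**(d)** Let $A$ be the adjacency matrix. Then $w=A\theta$ and $\kappa_0=g^2$.

Take $\theta$ uniform on $\{\pm1\}^n$, so that $\mathbb E\|w\|_2^2=ng$. For $j\ne k$,
$$\mathbb E[w_jw_k\mid\theta_j,\theta_k]=(A^2)_{jk}+A_{jk}\theta_j\theta_k ,$$
while $\mathbb E\,w_j^2=(A^2)_{jj}$. For a 2-no-signalling box, $\Gamma_{jk}$ is a function of $(\theta_j,\theta_k)$ bounded by 1. Hence
$$\mathbb E\,w^{\mathsf T}\Gamma w\le\sum_{j,k}\big[(A^2)_{jk}+A_{jk}\big]=ng(g+1).$$
Setting $v=w$ in (1) and averaging gives $(ng)^2\le\mathbb E\|w\|_2^4\le\kappa\,ng(g+1)$. This is the lower bound.

For $g=1$, draw $(z_j,z_k)\sim B(\theta_j,\theta_k)$ independently on each edge. This box is no-signalling for every coalition. On an edge, $(w_j,w_k)=(\theta_k,\theta_j)$, and the corresponding block of $\Gamma$ is
$$\begin{pmatrix}1&\theta_j\theta_k\\\theta_j\theta_k&1\end{pmatrix}\succeq\begin{pmatrix}\theta_k\\\theta_j\end{pmatrix}\begin{pmatrix}\theta_k&\theta_j\end{pmatrix}.$$
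The Cauchy–Schwarz inequality over the $n/2$ edges gives (1) with $\kappa=n/2$, matching the lower bound. ∎

## 5. Analysis of privacy and integrity under active attacks

We prove Theorem 4.

### Reduction to ideal sensors

Let $\sigma=|0\rangle\langle1|$, so that $U(x)^\dagger XU(x)=e^{ix}\sigma+e^{-ix}\sigma^\dagger$. After averaging over its private coins, an honest sensor performs the measurement
$$E_j(o)=\tfrac12\big[\mathbb 1+o\,(u_j\sigma+\bar u_j\sigma^\dagger)\big],\qquad u_j=(1-\gamma)\,\mathbb E_{y_j}e^{ix_j}.$$
Define the *ideal* measurement $E^0_j$ by replacing $u_j$ with
$$u_j^0=(1-\gamma)\,e^{is[\lambda f_j(\theta_j)+r_j]}.$$
For the average, the two measurements coincide.

In general,
$$\mathbb E_{y_j}e^{isy_j\delta_j}=\cos\delta_j+is\lambda f_j'(\tilde\theta_j)\sin\delta_j=e^{is\lambda[f_j(\theta_j)-f_j(\tilde\theta_j)]}+O(\delta_j^2).$$
Condition on honest rough estimates with $|\delta_j|=O(\Delta)$, which fails with probability $O(\nu^{-2})$ by (S1). Then $\|E_j(o)-E_j^0(o)\|\le C\Delta^2$ for a constant $C$, while $E_j^0(o)\succeq\frac\gamma2\mathbb 1$.

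Put $\xi=2C\Delta^2/\gamma$, which is less than 1 for large $\nu$. The operators $F_j^\pm=E_j^0\pm(E_j-E_j^0)/\xi$ form valid measurements, and
$$E_j^0=\tfrac12F_j^++\tfrac12F_j^-,\qquad E_j=\tfrac{1+\xi}2F_j^++\tfrac{1-\xi}2F_j^- .$$
This is the randomised-response decomposition used in differential privacy [22].

Under any attack, the real and ideal executions are thus the same quantum channel applied to at most $n\nu$ independent coins. The coins have bias $\xi$ in one case and are fair in the other. Each coin has relative entropy at most $\xi^2$ with respect to a fair one. By Pinsker's inequality, the two executions differ by at most
$$\xi\sqrt{n\nu/2}=O(\ln^3\nu/\sqrt\nu).$$
It remains to prove both claims exactly for ideal sensors.

### Privacy

Give the adversary $s$, $\alpha_t$ and the dishonest sensors' angles before each round. This can only help it. The honest angles are then uniform subject to a known sum $\beta$.

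Expand $\bigotimes_{j\in H}E_j^0(o_j)$ in products of $\mathbb 1$, $\sigma$ and $\sigma^\dagger$. Each term carries a factor $\exp(is\sum_jk_jr_j)$ with $k_j\in\{0,\pm1\}$. This factor averages to zero unless all the $k_j$ are equal. The averaged measurement is therefore
$$2^{-|H|}\Big[\mathbb 1+(1-\gamma)^{|H|}\Big(\prod_{j\in H}o_j\Big)\big(e^{is(\lambda f_H+\beta)}\sigma^{\otimes|H|}+\text{h.c.}\big)\Big], \tag{S6}$$
where $f_H=\sum_{j\in H}f_j(\theta_j)$.

The individual angles are never revealed or reused. So (S6) describes everything the honest sensors do in that round, whatever systems their qubits are entangled with. It depends on their phases only through $f_H$. By induction over the rounds, so does the adversary's final state. This proves (a).

For the average, the same averaging applied to the encoded state leaves only its diagonal and the coherence between $|0\rangle^{\otimes n}$ and $|1\rangle^{\otimes n}$. The state depends only on $\sum_j\theta_j$, so $\varepsilon_p=0$ in the sense of Refs. [5,6].

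### Integrity

Let all sensors be honest. Let $\rho_t$ be the state they receive in round $t$, conditioned on all earlier classical data. It is independent of that round's sign and angles.

Averaging (S6) over $s$ gives Eq. (2) with
$$V_t=(1-\gamma)^n\operatorname{Tr}\big[\rho_t\big(\sigma^{\otimes n}+\sigma^{\dagger\otimes n}\big)\big]\in[-1,1].$$
The trace equals 1 for a GHZ state.

Since $\alpha_t$ is uniform, $\mathbb E[2b_te^{-i\alpha_t}\mid\text{past}]=V_te^{i\lambda f}$. Because $V_t$ is real, the variables $\operatorname{Im}\big(2b_te^{-i(\alpha_t+\lambda f)}\big)$ are martingale differences bounded by 2. Their average is $|W|\sin(\arg W-\lambda f)$. By Azuma's inequality, it exceeds $x$ in absolute value with probability at most $2e^{-Nx^2/8}$. Setting this equal to $p$ gives Eq. (3). ∎
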